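\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title[A Hasse principle for curves on K3 surfaces]{On symmetries of hyperbolic lattices and a Hasse principle for curves on K3 surfaces}
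\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classes of smooth curves on a K3 surface are determined by a Weyl chamber of its Picard lattice, whose boundary at infinity is in general a fractal. We prove that, for all even hyperbolic lattices of rank at least $6$ outside an explicit finite set, the degrees and norms of these classes satisfy the Hasse principle. In particular, on a polarized K3 surface with such a Picard lattice, all but finitely many pairs (degree, genus) that are numerically possible are attained by smooth curves. The bound $6$ is optimal. The key step is that, in rank at least $4$, the symmetry group of the chamber is congruence dense in the group of positive isometries as soon as the rank is at least $40$ or the discriminant is at least $10^8$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetries and smooth vectors}

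Let $L$ be an even hyperbolic lattice and $\D_L$ a chamber for the Weyl group $W(L)$ of its $(-2)$-roots. The stabilizer $\Aut(\D_L)\cong\Or^+(L)/W(L)$ of the chamber is the \emph{symmetry group} of $L$. Much is known about the lattices for which this group is small, see \cite{Nik83,BM}. In the opposite direction, Nikulin \cite{Nik14} considered the \emph{exceptional lattice} $E(L)$ of vectors with finite orbit under $\Aut(\D_L)$, and showed that it vanishes for all but finitely many $L$ of any given rank $\ge3$. Grabbel, Martin, Mezzedimi, Raitz von Frentz and Schmidt \cite{GMMRS} recently proved that it always vanishes in rank $\ge46$.

These results say that the symmetry group is large as a linear group. They leave its arithmetic open. If $L$ has rank $\ge 3$ and contains a root, then $\Aut(\D_L)$ has infinite index in $\Or^+(L)$, and the classical local-global theorems for quadratic forms give no control over the vectors lying in $\D_L$. We show in this article that such a theorem holds nevertheless.

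We call a vector $v\in L$ \emph{smooth} if it is of one of the following types:
\begin{enumerate}
\item a simple root;
\item a cusp, that is, a primitive isotropic vector in the closed cone over $\D_L$;
\item a vector of positive norm in this cone such that $v.f\neq1$ for all isotropic $f\in L$.
\end{enumerate}
On a complex K3 surface, these are exactly the classes of smooth connected curves. Fix a vector $h\in L$ in the open cone over $\D_L$. A pair of integers $(d,\nu)$ with $d>0$ and $\nu\ge-2$ is \emph{admissible} if, for every prime $p$, the equations
\begin{equation}\label{eq:system}
h.v=d,\qquad v^2=\nu
\end{equation}
have a solution $v\in L\otimes\ZZ_p$, which is required to be primitive if $\nu=0$. Over $\RR$, they are solvable if and only if $d^2-h^2\nu\ge0$. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $L$ be a hyperbolic lattice of rank at least $6$, and assume that $\rk L\ge40$ or $\disc L\ge10^{50}$. For every $h$ as above there is a constant $C$ such that, for every admissible pair $(d,\nu)$ with $d^2-h^2\nu\ge C$, the equations \eqref{eq:system} have a smooth solution $v\in L$.
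\end{theorem}

The constant is uniform in $\nu$, and the hypothesis excludes only finitely many lattices of rank $\ge6$. In each of the ranks $3$, $4$ and $5$ the conclusion fails for infinitely many lattices (Remark~\ref{rmk:sharp}).

The proof rests on a strengthening of the vanishing of $E(L)$: no congruence can tell symmetries from arbitrary isometries.

\begin{theorem}\label{thm:dense}
Let $L$ be a hyperbolic lattice of rank at least $4$, and assume that $\rk L\ge40$ or $\disc L\ge10^{8}$. Then, for every $N\ge1$, the groups $\Aut(\D_L)$ and $\Or^+(L)$ have the same image in $\mathrm{GL}(L/NL)$.
\end{theorem}

In particular, the finiteness theorems of \cite{Nik14,GMMRS} become explicit in rank $\ge 4$:

\begin{corollary}\label{cor:exceptional}
A hyperbolic lattice of rank at least $4$ with non-trivial exceptional lattice has rank less than $40$ and discriminant less than $10^8$.
\end{corollary}

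We have not optimized these numbers, and we do not obtain the list of lattices with $E(L)\ne0$ asked for in \cite{GMMRS}.

\subsection{Motivation from K3 surfaces and applications}

The question of which degrees and genera occur for smooth curves on a surface goes back to Halphen. Gruson and Peskine \cite{GP} settled his problem for space curves by working on rational cubic and quartic surfaces. For K3 surfaces, Mori \cite{Mori} (for quartics) and Knutsen \cite{Knu} (in general) determined the pairs $(d,g)$ that occur on \emph{some} surface of given degree. In their results the surface depends on $(d,g)$. Theorem~\ref{thm:main} answers the question on a \emph{fixed} surface, up to finitely many pairs.

\begin{theorem}\label{thm:K3}
Let $X$ be a complex projective K3 surface with $\rho(X)\ge6$ and $\disc\Pic(X)\ge10^{50}$, and let $H$ be an ample divisor. Then the following hold:
\begin{enumerate}
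\item For all but finitely many pairs $(d,g)$ with $d>0$ and $g\ge0$, the surface $X$ contains a smooth connected curve of degree $d$ and genus $g$ if and only if there is a class $D\in\Pic(X)$, primitive if $g=1$, with $H.D=d$ and $D^2=2g-2$.
\item If $\rho(X)\ge14$, there is a constant $C$ such that $X$ contains a smooth connected curve of degree $d$ and genus $g$ whenever $d\in H.\Pic(X)$ is positive and
$$0\le g\le \frac{d^2}{2H^2}-C.$$
\end{enumerate}
\end{theorem}

The Hodge index theorem gives $g\le d^2/(2H^2)+1$, so the range in (2) is optimal up to the constant.

The case $g=0$ belongs to the circle of local-global problems for thin groups. Smooth rational curves on K3 surfaces are closely related to sphere packings \cite{Dol}, with degrees in the role of curvatures, and Baragar \cite{Bar} realized the Apollonian circle packing in Picard rank $4$. For Apollonian packings the local-global principle holds for almost all integers \cite{BK}, but not for all large ones \cite{HKRS}. For Soddy sphere packings it was proved by Kontorovich \cite{Kon}. This is the closest earlier result known to us.

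\subsection{Strategy of the proof and outline}

Siegel's formula computes how often a random geodesic crosses the mirrors of $W(L)$, and this frequency is small if the rank or the discriminant is large. If $\Aut(\D_L)$ were contained in a proper congruence subgroup, the chamber would give an almost invariant subset of the corresponding hyperbolic orbifold, contradicting the spectral gap of Burger and Sarnak. This proves Theorem~\ref{thm:dense}. Spectral gaps were applied to arithmetic reflection groups in \cite{ABSW}, and transferred to symmetry groups of sphere packings in \cite{KKL}.

For Theorem~\ref{thm:main}, we first find a cusp $e$ that is orthogonal to no root. If $\nu$ is large, we prescribe $e.v$ so as to force $v$ into the chamber. If $\nu$ is bounded, Theorem~\ref{thm:dense} provides a smooth vector close to a given local solution, and we move it by the Eichler--Siegel transformations at $e$. The degrees obtained in this way are the values of a shifted quadratic form, as in an idea of Sarnak \cite{Sar} that also underlies \cite{BK,Kon}. In both cases we are left with a definite form in $\rk L-2\ge4$ variables.

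Section~\ref{sec:prelim} collects the results on quadratic forms that we need. In Section~\ref{sec:dense} we prove Theorem~\ref{thm:dense}. In Section~\ref{sec:cusps} we construct the cusp $e$ and approximate local vectors by smooth ones. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:K3}.

\section{Preliminaries on lattices}\label{sec:prelim}

\subsection{Notation}

All lattices are even and non-degenerate. We write $L_\QQ=L\otimes\QQ$ and $L_p=L\otimes\ZZ_p$, and $\disc L$ denotes the absolute value of the determinant of $L$. The \emph{divisibility} $\dv(v)$ of a vector $v$ is the positive generator of the ideal $v.L$. If $e\in L$ is primitive and isotropic, then a basis adapted to the flag $\ZZ e\subseteq e^\perp\subseteq L$ shows that
\begin{equation}\label{eq:div}
\disc L=\dv(e)^2\disc(e^\perp/\ZZ e).
\end{equation}
The same holds over $\ZZ_p$, up to units.

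Throughout, $L$ is hyperbolic of signature $(1,n+1)$ with $n\ge2$. The vectors of norm $1$ in the positive cone form a hyperbolic space $\HH_L$ of dimension $n+1$, on which the group $\Or^+(L)$ of isometries preserving this cone acts faithfully and with finite covolume. A \emph{root} is a vector $r\in L$ of norm $-2$, and $r^\perp\cap\HH_L$ is its \emph{mirror}. The chamber $\D_L$ is a connected component of the complement of the mirrors, and the \emph{simple roots} are the roots that define its walls and are positive on it. We have $\Or^+(L)=W(L)\rtimes\Aut(\D_L)$. Every root is $W(L)$-equivalent to a simple root, and every vector of $L$ in the closed positive cone is $W(L)$-equivalent to a vector in the closed cone over $\D_L$.

We denote the volume of the ball of radius $\sqrt2$ in $\RR^k$ by
$$B_k=\frac{(2\pi)^{k/2}}{\Gamma(k/2+1)}.$$
From $B_{k+2}=4\pi B_k/(k+2)$ one checks that
\begin{equation}\label{eq:B}
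B_k<86\ \text{ and }\ kB_k<1080\ \text{ for all }k,\qquad kB_k<\tfrac12\ \text{ for }k\ge38.
\end{equation}

\subsection{Strong approximation and Siegel's formula}

Let $K$ be a lattice, $V=K_\QQ$ and $u\in V$. We write $\Ad$ for the ad\`eles and $\Ad_f$ for the finite ad\`eles. For $g\in\Spin_V(\Ad_f)$ we put $g(u+K)=V\cap g(u+K\otimes\widehat\ZZ)$. The following is the strong approximation theorem for spin groups \cite[Theorem~7.12]{PR}.

\begin{theorem}[Eichler, Kneser]\label{thm:SA}
Let $V=L_\QQ$, $g\in\Spin_V(\Ad_f)$ and $N\ge1$. There is $\gamma\in\Spin_V(\QQ)$ such that $\gamma g$ preserves $L\otimes\widehat\ZZ$ and acts trivially on it modulo $N$. In particular, $\gamma$ is an isometry from $gL$ to $L$, and it preserves the positive cone.
\end{theorem}

For a rational number $\nu<0$, the \emph{local density} of the equation $x^2=\nu$ on $u+K$ is
$$\alpha_p=\lim_{j\to\infty}p^j\vol\{x\in u+K_p : (x^2-\nu)/2\in p^j\ZZ_p\},\qquad\text{where }\vol(K_p)=1.$$
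On the quadric $Z=\{x\in V\otimes\RR: x^2=\nu\}$ we use the measure $\omega=dx/d(x^2/2)$, where $dx$ is the Lebesgue measure for which $K$ has covolume $\sqrt{\disc K}$. We use Siegel's formula in its version for the spin group, see \cite{Kne,Weil} and \cite{BR}.

\begin{theorem}[Siegel, Kneser, Weil]\label{thm:siegel}
Let $K$ be negative definite or hyperbolic, of rank $k\ge4$, and let $F\ge0$ be a measurable function on $Z$. Then the mean of
$$\sum_{x\in g_f(u+K),\ x^2=\nu}F(g_\infty^{-1}x)$$
over $g=(g_\infty,g_f)\in\Spin_V(\QQ)\backslash\Spin_V(\Ad)$ equals $(\disc K)^{-1/2}\prod_p\alpha_p\int_ZF\,\omega$.
\end{theorem}

In particular, if $K$ is negative definite, the mean number of vectors of norm $\nu$ in $g_f(u+K)$ is
\begin{equation}\label{eq:mean}
\frac k2\,B_k\,\Bigl|\frac\nu2\Bigr|^{k/2-1}\frac{\prod_p\alpha_p}{\sqrt{\disc K}}.
\end{equation}
For fixed $K$ and $u$, the number of such vectors in $u+K$ itself differs from \eqref{eq:mean} by $O(|\nu|^{k/2-1-\eta})$ for some $\eta>0$. This is the theorem of Kloosterman and Tartakowsky, with congruence conditions; see \cite[Chapter~III]{Mal}. (The difference is a Fourier coefficient of a cusp form of weight $k/2\ge2$, so any power saving over Hecke's bound suffices.) We use it in the following form.

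\begin{proposition}\label{prop:represent}
Let $K$ be negative definite of rank $k\ge4$, let $u\in K_\QQ$, and let $S$ be a finite set of primes such that $p\nmid2\disc K$ and $u\in K_p$ for $p\notin S$. Let $\mu_i\in\ZZ[1/S]$ be a sequence tending to $-\infty$. Assume that for each $p\in S$ the equations $x^2=\mu_i$ have solutions in $u+K_p$ outside a fixed neighbourhood of $0$. Then $x^2=\mu_i$ has a solution in $u+K$ for all large $i$.
\end{proposition}
\begin{proof}
For $p\in S$ the densities $\alpha_p$ are bounded below independently of $i$, by Hensel's lemma. For $p\notin S$, counting the non-zero solutions modulo $p$ gives $\alpha_p\ge1-p^{-2}$ if $p\nmid\mu_i$, and $\alpha_p\ge1-p^{-1}$ otherwise. The $\mu_i$ have bounded denominators, so $\prod_p\alpha_p\gg1/\log|\mu_i|$. Hence \eqref{eq:mean} eventually exceeds the error term.
\end{proof}

\subsection{Bounds for local densities}

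For $k\ge4$ and $T\ge1$ we set
$$\theta_k=\frac{0.54}{k-1},\qquad\beta_k(T)=3.4\,T^{\theta_k-1/2}.$$
Then $\beta_k(T)\le3.4$, and for $T\ge10^8$ we have the following bounds:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
k&4&5&6&7&8&9&\ge10\\\hline
1/\beta_k(T)\ \ge&106&244&402&560&710&848&973\\
B_{k-2}\ \le&6.3&11.9&19.8&29.8&41.4&53.5&86
\end{array}
\end{equation}

\begin{lemma}\label{lem:densities}
Let $K$ be a lattice of rank $k\ge4$, and let $T_p$ be the $p$-part of $T=\disc K$. Consider the equation $x^2=\nu$ on $K$.
\begin{enumerate}
\item If $p$ is odd and $\nu$ is a $p$-adic unit, then $\alpha_p\le(1+p^{-2})T_p^{\theta_k}$.
\item If $\nu=-2$, then $T^{-1/2}\prod_p\alpha_p\le\beta_k(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be the rank of the bilinear form on $K/pK$, so that $T_p\ge p^{k-j}$.

(1) All solutions modulo $p$ are non-singular. Counting them gives $\alpha_p=0$ if $j=0$, and $\alpha_p\le1+p^{-\lfloor j/2\rfloor}$ otherwise. This settles the case $j\ge4$. If $j\in\{2,3\}$, then $T_p^{\theta_k}\ge3^{0.18}>1.2\ge(1+p^{-1})/(1+p^{-2})$. If $j=1$, then $T_p^{\theta_k}\ge p^{0.54}>2/(1+p^{-2})$.

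(2) The distribution of $x^2/2$ on $K_2$ is invariant under multiplication by squares of units. Hence $\alpha_2$ is $8$ times the probability that $x^2/2\equiv-1\pmod8$. If $j>0$ for $p=2$, the form $x^2/2$ has an orthogonal summand $ab$ or $a^2+ab+b^2$. Each of these takes any given value at most $20$ times on $(\ZZ/8)^2$, so $\alpha_2\le2.5$. If $j=0$, then $x^2/2$ is linear modulo $2$, so $\alpha_2\le4$, while $T_2^{\theta_k}\ge2^{0.54}$. In both cases $\alpha_2\le2.76\,T_2^{\theta_k}$. We conclude by (1), since $\prod_{p>2}(1+p^{-2})=12/\pi^2<1.22$.
\end{proof}

\section{The congruence closure of the symmetry group}\label{sec:dense}

In this section we prove Theorem~\ref{thm:dense}. With $\alpha_p$ the local densities of the equation $x^2=-2$ on $L$, we set
$$\kappa(L)=B_n\,\frac{\prod_p\alpha_p}{\sqrt{\disc L}}.$$

\begin{lemma}\label{lem:crofton}
Consider the geodesic segment of length $t$ issuing from a random unit tangent vector of $\Or^+(L)\backslash\HH_L$, and lift it to $\HH_L$. The expected number of mirrors that it crosses is $\kappa(L)t$.
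\end{lemma}
\begin{proof}
Fix a geodesic $s\mapsto(\exp(s)\xi_++\exp(-s)\xi_-)/\sqrt2$, where $\xi_\pm$ are isotropic and $\xi_+.\xi_-=1$. Write a real vector as $r=a\xi_++b\xi_-+y$, with $y$ in the negative definite space $\langle\xi_+,\xi_-\rangle^\perp$ of dimension $n$, and put $|y|^2=-y^2$. The quadric $r^2=-2$ has the equation $-ab=1-|y|^2/2$, and $\omega=da\,dy/|a|$. The hyperplane $r^\perp$ is crossed at time $s$ if and only if
$$|y|^2<2\quad\text{and}\quad|a|=\exp(s)\sqrt{1-|y|^2/2}.$$
Thus the vectors with $a>0$ whose hyperplane is crossed at a time in $[0,t]$ form a set of measure $B_nt$. We apply Theorem~\ref{thm:siegel} to its indicator function. By Theorem~\ref{thm:SA}, the adelic mean is the mean over the unit tangent bundle of the quotient of $\HH_L$ by a finite index subgroup of $\Or^+(L)$. This proves the claim.
\end{proof}

Let $\Gamma\subseteq\Or^+(L)$ be a congruence subgroup. By the theorem of Burger and Sarnak \cite{BS} (see also \cite{EGM} for isotropic forms), the spectrum of the Laplacian on the orthogonal complement $L^2_0$ of the constants in $L^2(\Gamma\backslash\HH_L)$ is contained in $[(2n-1)/4,\infty)$.

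\begin{lemma}\label{lem:gap}
The operator $M_t$ of averaging over spheres of radius $t$ has norm at most $1/\cosh(t/2)$ on $L^2_0$.
\end{lemma}
\begin{proof}
The operator $M_t$ is a function of the Laplacian. Its value at the point $s(n-s)$ of the spectrum is the spherical function
$$\varphi_s(t)=\int_{S^n}(\cosh t-x_1\sinh t)^{-s}\,dx,$$
where $dx$ is the invariant probability measure. By the spectral gap we may take $\frac12\le\operatorname{Re}s\le\frac n2$. For real $s$, the function $\varphi_s(t)$ is convex in $s$ and invariant under $s\mapsto n-s$, so $|\varphi_s(t)|\le\varphi_{\operatorname{Re}s}(t)\le\varphi_{1/2}(t)$. By the binomial series, $\varphi_{1/2}(t)$ is a combination with positive coefficients of the even moments of $x_1$, and these decrease with $n$. For $n=2$ the coordinate $x_1$ is uniformly distributed on $[-1,1]$, and $\varphi_{1/2}(t)=1/\cosh(t/2)$.
\end{proof}

\begin{proposition}\label{prop:dense}
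If $\kappa(L)\le0.09$, then $\Aut(\D_L)$ is not contained in any proper congruence subgroup of $\Or^+(L)$.
\end{proposition}
\begin{proof}
Suppose that $\Gamma\supseteq\Aut(\D_L)$ is a congruence subgroup of index $m\ge2$. We give $\Gamma\backslash\HH_L$ total measure $1$. The stabilizer of $\D_L$ in $\Gamma$ is $\Aut(\D_L)$, so the image of $\D_L$ in $\Gamma\backslash\HH_L$ is $A=\Aut(\D_L)\backslash\D_L$. It maps isomorphically onto the complement of the mirrors in $\Or^+(L)\backslash\HH_L$. Hence $A$ has measure $1/m$, and by Lemma~\ref{lem:crofton} a random segment of length $t$ starting in $A$ stays in $A$ with probability at least $1-\kappa(L)t$. Decomposing the indicator function $1_A$ into a constant and an element of $L^2_0$, we obtain from Lemma~\ref{lem:gap}
$$\frac{1-\kappa(L)t}{m}\le\langle M_t1_A,1_A\rangle\le\frac1{m^2}+\frac1m\Bigl(1-\frac1m\Bigr)\frac1{\cosh(t/2)}.$$
Therefore $\kappa(L)t\ge\frac12\bigl(1-1/\cosh(t/2)\bigr)$. For $t=3$ this gives $\kappa(L)>0.095$, a contradiction.
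\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Lemma~\ref{lem:densities} we have $\kappa(L)\le B_n\beta_{n+2}(\disc L)$. This is less than $0.09$, by \eqref{eq:B} if $n\ge38$ and by \eqref{eq:table} if $\disc L\ge10^8$. Now apply Proposition~\ref{prop:dense} to the group of elements of $\Or^+(L)$ that are congruent to a symmetry modulo $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exceptional}]
Assume that Theorem~\ref{thm:dense} applies to $L$, and let $v\in E(L)$. For $\gamma\in\Or^+(L)$ and any $N$, the vector $\gamma v$ is congruent modulo $N$ to an element of the finite set $\Aut(\D_L)v$. Taking $N$ large, we see that it belongs to this set. Thus $v$ is fixed by a finite index subgroup of $\Or^+(L)$. Such a subgroup has finite covolume, which forces $v=0$.
\end{proof}

\section{Cusps and smooth vectors}\label{sec:cusps}

In this section, $L$ satisfies the hypotheses of Theorem~\ref{thm:main}. In particular $n\ge4$, and Theorem~\ref{thm:dense} applies. We say that a cusp is \emph{rootless} if it is orthogonal to no root.

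\begin{lemma}\label{lem:rootless}
The lattice $L$ has infinitely many rootless cusps.
\end{lemma}
\begin{proof}
We first find a primitive isotropic vector of small divisibility. For $p\mid\disc L$, decompose $L_p$ into blocks of rank $1$ and (if $p=2$) rescaled even unimodular blocks of rank $2$, ordered by increasing scale. In a block of rank $2$ and scale $2^a$, choose a basis whose first vector has norm in $2^{a+1}\ZZ_2^\times$. The first five vectors of the resulting basis of $L_p$ span a sublattice $P$ with
$$\operatorname{ord}_p(\disc P)\le\tfrac56\operatorname{ord}_p(\disc L)+\operatorname{ord}_p(2).$$
Having rank $5$, the lattice $P$ contains a primitive isotropic vector $e_p$. By \eqref{eq:div}, the square of its divisibility in $P$, and a fortiori in $L_p$, divides $\disc P$. The projective quadric $x^2=0$ has a rational point by Meyer's theorem, so it satisfies weak approximation. Approximating the lines spanned by the $e_p$, we obtain a primitive isotropic $e\in L$ with $\dv(e)^2\le2(\disc L)^{5/6}$. The negative definite lattice $K=e^\perp/\ZZ e$ of rank $n$ then satisfies $\disc K\ge\frac12(\disc L)^{1/6}$. Hence $n\ge38$ or $\disc K\ge10^8$.

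By \eqref{eq:mean} and Lemma~\ref{lem:densities}, the mean number of roots of the lattices $gK$ is at most $\frac n2B_n\beta_n(\disc K)$. By \eqref{eq:B} and \eqref{eq:table} this is less than $2$, so some $gK$ has no roots. Identify $K_\QQ$ with the orthogonal complement of a hyperbolic plane in $L_\QQ$ containing $e$, and let $g$ act trivially on this plane. Then $e$ is a primitive vector of $gL$, and $e^\perp/\ZZ e$, formed in $gL$, is $gK$. Since $gL\cong L$ by Theorem~\ref{thm:SA}, the lattice $L$ has a primitive isotropic vector orthogonal to no root. Up to sign and the action of $W(L)$, it is a cusp. Its orbit under $\Aut(\D_L)$ is infinite by Corollary~\ref{cor:exceptional}.
\end{proof}

\begin{lemma}\label{lem:horoball}
Let $e$ be a rootless cusp.
\begin{enumerate}
\item For every $y\in L\cap e^\perp$, the Eichler--Siegel transformation
$$\psi_{e,y}\colon x\mapsto x+(x.y)e-(x.e)y-\tfrac12(x.e)y^2e$$
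is a symmetry of $L$.
\item Every $v\in L$ with $v.e\ge2$ and $v^2>2(v.e)^2$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\HH_L$ lie on the mirror of a root $r$. The projection of $e$ to $r^\perp$ has norm $(e.r)^2/2\ge1/2$, so $x.e\ge1/\sqrt2$ by the reverse Cauchy--Schwarz inequality. Thus the horoball $\{x.e<1/\sqrt2\}$ meets no mirror. It meets $\D_L$ because $e$ is a cusp, so it is contained in $\D_L$. The isometry $\psi_{e,y}$ fixes $e$ and hence preserves this horoball, which proves (1).

In (2), the vector $v/\sqrt{v^2}$ lies in the horoball. Put $b=v.e$, and suppose that $v.f=1$ with $f\in L$ isotropic. Then $f$ is not a multiple of $e$, so $e.f\ge1$. We get $4b^2=(v.(e+bf))^2\ge v^2(e+bf)^2\ge2b\,v^2$, which contradicts $v^2>2b^2$.
\end{proof}

On a K3 surface, the next lemma serves to avoid linear systems with a fixed component.

\begin{lemma}\label{lem:unigonal}
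Let $v\in L$ lie in the open positive cone, and let $N\ge1$. There is a vector $v'\in v+NL$ in the positive cone, of the same norm as $v$, such that $v'.f\ne1$ for all isotropic $f\in L$.
\end{lemma}
\begin{proof}
Write $v^2=2a$. We may assume that $v.f=1$ for some isotropic $f$. Then $v$ and $f$ span a unimodular lattice, so $L=\langle v,f\rangle\oplus M$ with $\disc M=\disc L$. The lattice $K=L\cap v^\perp$ has rank $k=n+1\ge5$ and equals $\ZZ z\oplus M$, where $z=v-2af$ has norm $-2a$. The vectors of $L$ having product $1$ with $v$ are the $f+xz+y$ with $x\in\ZZ$ and $y\in M$, and such a vector is isotropic if and only if
$$x-ax^2+y^2/2=0.$$
Under projection to $K_\QQ$, these isotropic vectors correspond to the vectors of norm $-1/(2a)$ in $u+K$, where $u=-z/(2a)$.

We bound the local densities of this equation. If $p\mid a$, then $x\mapsto x-ax^2$ is a measure preserving bijection of $\ZZ_p$, so $\alpha_p=1$. If $p=2$ and $a$ is odd, this map has unit derivative and is at most two-to-one, so $\alpha_2\le2$. For the other primes, Lemma~\ref{lem:densities}(1) applies. Since $\disc K=2a\disc L$, the mean \eqref{eq:mean} is at most
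$$\frac k2B_k\,(4a)^{1-k/2}(2a)^{-1/2}\beta_k(\disc L)\le\frac14B_k\,\beta_k(\disc L)<1,$$
by \eqref{eq:B} and \eqref{eq:table}. Hence some $g(u+K)$ has no vector of norm $-1/(2a)$. Let $g$ act on $L\otimes\Ad_f$ by fixing $v$. Then $v\in gL$, and no isotropic vector of $gL$ has product $1$ with $v$. With $\gamma$ as in Theorem~\ref{thm:SA}, the vector $v'=\gamma v=\gamma gv$ has the required properties.
\end{proof}

We can now show that smooth vectors satisfy strong approximation.

\begin{proposition}\label{prop:approx}
Let $\nu\ge-2$ and $N\ge1$ be integers. For every prime $p$, let $v_p\in L_p$ be a vector of norm $\nu$, primitive if $\nu=0$. Then there is a smooth vector $w\in L$ of norm $\nu$ with $w\equiv v_p\pmod{NL_p}$ for all $p$.
\end{proposition}
\begin{proof}
The space $V=L_\QQ$ is isotropic, so it contains a vector $v_0\ne0$ of norm $\nu$. If $\nu\ge0$, we take it in the closed positive cone. The group $\Spin_V(\QQ_p)$ acts transitively on the non-zero vectors of norm $\nu$. Indeed, this holds for the special orthogonal group by Witt's theorem, and each stabilizer contains the special orthogonal group of a non-degenerate subspace of dimension $\ge3$, on which the spinor norm is surjective. Choose $g\in\Spin_V(\Ad_f)$ with $g_pv_0=v_p$ if $p\mid N$ or if $v_0$ is not a primitive vector of $L_p$, and with $g_p=1$ otherwise. Applying Theorem~\ref{thm:SA} to $g^{-1}$, we obtain a vector $v=\gamma v_0\in L$ of norm $\nu$, primitive if $\nu=0$, that satisfies the congruences. If $\nu>0$, we replace it by the vector $v'$ of Lemma~\ref{lem:unigonal}.

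There is now $\sigma\in W(L)$ such that $\sigma v$ is smooth. By Theorem~\ref{thm:dense}, some symmetry $\tau$ is congruent to $\sigma^{-1}$ modulo $N$. Symmetries preserve smoothness, so we can take $w=\tau\sigma v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L$ and $h$ be as in Theorem~\ref{thm:main}. We fix two distinct rootless cusps $e$ and $e'$, and we put
$$c=h.e>0,\qquad K=L\cap\langle h,e\rangle^\perp.$$
The lattice $K$ is negative definite of rank $n\ge4$. We write $\pi$ for the orthogonal projection onto the span of $K$.

\begin{lemma}\label{lem:limit}
Let $(d_i,\nu_i)$ be a sequence of admissible pairs and $p$ a prime. After passing to a subsequence, there is $v_p\in L_p$ with $\pi(v_p)\neq0$ such that $(d_i,\nu_i)$ converges $p$-adically to $(h.v_p,v_p^2)$. If $\nu_i=0$ for all $i$, then $v_p$ can be chosen primitive.
\end{lemma}
\begin{proof}
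Let $v$ be a limit of local solutions of \eqref{eq:system}. If all $\nu_i$ vanish, then $v$ is primitive and isotropic, so it is not a multiple of $h$. In the other cases, if $v$ is a multiple of $h$, we add to it a non-zero isotropic vector of $L_p\cap h^\perp$. Such a vector exists because $h^\perp$ has dimension at least $5$, and adding it changes neither $h.v$ nor $v^2$.

We may thus assume that $v$ has non-zero projection to $h^\perp$. If $\pi(v)=0$, this projection spans the line $h^\perp\cap\langle h,e\rangle$. There are isometries of $L\otimes\QQ_p$ arbitrarily close to the identity that fix $h$ and move this line. Sufficiently close to the identity they preserve $L_p$, and we apply one of them to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails. Then there is a sequence of admissible pairs $(d_i,\nu_i)$ with $\Delta_i=d_i^2-h^2\nu_i\to\infty$, for none of which \eqref{eq:system} has a smooth solution. Passing to a subsequence, we may assume that $\nu_i\to\infty$ or that $\nu_i=\nu$ is constant.

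Let $S$ be the set of primes dividing $2c\,h^2(e.e')\disc L$, together with those dividing $\nu$ if $\nu_i=\nu\ne0$ is constant. For $p\notin S$, the lattice $L_p$ is the orthogonal sum of the unimodular lattices $\langle h,e\rangle\otimes\ZZ_p$ and $K_p$. For $p\in S$, we choose $v_p$ as in Lemma~\ref{lem:limit}.

\medskip\noindent\emph{Case 1: $\nu_i\to\infty$.} For integers $b_i$ to be chosen, consider the equations
\begin{equation}\label{eq:three}
h.v=d_i,\qquad e.v=b_i,\qquad v^2=\nu_i.
\end{equation}
The first two determine $v-\pi(v)$. The third one then reads $\pi(v)^2=\mu_i$, where
$$\mu_i=\nu_i-\frac{2b_id_i}{c}+\frac{b_i^2h^2}{c^2}\in\ZZ[1/S].$$
We claim that there is a residue class $\mathcal B\subseteq\ZZ$ with the following property: if $b_i\in\mathcal B$ and $\mu_i\to-\infty$, then \eqref{eq:three} has a solution in $L$ for all large $i$.

For $p\in S$ the vectors $h,e,v_p$ are linearly independent, so the map $v\mapsto(h.v,e.v,v^2)$ is a submersion at $v_p$. Choose a compact neighbourhood of $v_p$ in $L_p$ on which $\pi$ does not vanish. It contains a solution of \eqref{eq:three} whenever $i$ is large and $b_i$ is close enough to $e.v_p$. These conditions on $b_i$, for $p\in S$, define $\mathcal B$. The two linear equations are then solvable in every $L_p$, hence in $L$, and $\pi$ maps their integral solutions bijectively onto one of the finitely many cosets of $K$ in its dual lattice. The claim follows from Proposition~\ref{prop:represent}.

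It remains to choose $b_i$ in such a way that the solutions are smooth. After passing to a subsequence, $d_i^2/\nu_i$ either tends to infinity or is bounded.

If $d_i^2/\nu_i\to\infty$, we choose $b_i\in\mathcal B$ with $\frac14\sqrt{\nu_i}\le b_i\le\frac12\sqrt{\nu_i}$, which is possible for large $i$. Then $\mu_i/\nu_i\to-\infty$, so \eqref{eq:three} has a solution. It is smooth by Lemma~\ref{lem:horoball}(2), a contradiction.

Assume instead that $d_i^2/\nu_i$ is bounded. Then, for every real solution $v$ of \eqref{eq:system}, the point $x=v/\sqrt{\nu_i}\in\HH_L$ is within a fixed distance $R$ of $x_0=h/\sqrt{h^2}$. Let $\vartheta$ be the angle at $x_0$ between the geodesics towards $x$ and towards $e$. Projecting $v$ and $e$ to $h^\perp$, we find
$$e.v=\frac c{h^2}\bigl(d_i-\sqrt{\Delta_i}\cos\vartheta\bigr),\qquad\pi(v)^2=-\frac{\Delta_i}{h^2}\sin^2\vartheta.$$
The ray from $x_0$ towards $e$ lies in the open set $\D_L$. By compactness there is $0<\varepsilon<1$, independent of $i$, such that $x\in\D_L$ whenever $\vartheta\le\varepsilon$. As $\vartheta$ runs through $[\varepsilon/2,\varepsilon]$, the number $e.v$ runs through an interval whose length tends to infinity, and we choose $b_i\in\mathcal B$ in this interval. Then $\mu_i\to-\infty$, so for large $i$ there is a solution $v\in L$ of \eqref{eq:three}, and it lies in the cone over $\D_L$. For every isotropic $0\neq f\in L$ we have
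$$|v.f|\ge\sqrt{\nu_i}\,\exp(-R)\,|x_0.f|\ge\sqrt{\nu_i/h^2}\,\exp(-R),$$
which exceeds $1$ for large $i$. Hence $v$ is smooth, again a contradiction.

\medskip\noindent\emph{Case 2: $\nu_i=\nu$ is constant.} Now $d_i\to\infty$. For $y\in K$ we have
\begin{equation}\label{eq:F}
F(w,y):=h.\psi_{e,y}(w)=h.w+c\,(\pi(w).y)-\tfrac12c\,(w.e)\,y^2.
\end{equation}
By Lemma~\ref{lem:horoball}(1), it suffices to find a smooth vector $w$ of norm $\nu$ such that $F(w,y)=d_i$ has a solution $y\in K$ for some $i$.

Let $p\in S$. Since $\pi(v_p)\ne0$, the derivative $\partial F/\partial y$ does not vanish at $(v_p,0)$. By the implicit function theorem, there is a neighbourhood $U_p\subseteq L_p$ of $v_p$, on which $\pi$ does not vanish, with the following property:
\begin{enumerate}
\item[$(*)$] for every $w\in U_p$ and all large $i$, the equation $F(w,y)=d_i$ has a solution $y\in K_p$ at which $\partial F/\partial y$ lies outside a fixed neighbourhood of $0$.
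\end{enumerate}
We may take $U_p=v_p+NL_p$, where $N$ is a product of powers of primes in $S$. Since the pairs $(d_i,\nu)$ are admissible, Proposition~\ref{prop:approx} gives a smooth vector $w$ of norm $\nu$ that lies in $U_p$ for all $p\in S$. We claim that we can also arrange the following:
\begin{enumerate}
\item[$(**)$] for $p\notin S$, the vector $w$ is not a multiple of $e$ modulo $p$.
\end{enumerate}

If $\nu\ne0$, this is automatic because $p\nmid\nu$. Let $\nu=0$, and put $K'=L\cap\langle e,e'\rangle^\perp$ and $b'=w.e'$. We replace $w$ by $\psi_{e',y}(w)$ for a suitable $y\in NK'$. This vector is again a cusp, it is congruent to $w$ modulo $N$, and it has product $b'$ with $e'$. Its projection to $K'_\QQ$ is $z'-b'y$, where $z'$ is the projection of $w$. If it is a multiple of $e$ modulo some $p\notin S$, then it is a non-zero multiple by primitivity, so $p\nmid b'$ and $z'-b'y\in pK'_p$. There is thus nothing to do if $b'=0$. Otherwise, fix a basis of $K'$ and choose the first coordinate of $y$ so that the first coordinate of $z'-b'y$ is non-zero. By the Chinese remainder theorem, we can then choose the second coordinate of $y$ so that no prime $p\notin S$ with $p\nmid b'$ divides both coordinates of $z'-b'y$. This gives $(**)$.

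Put $b=w.e$ and $z=\pi(w)\ne0$. As $w$ is smooth and different from the rootless cusp $e$, we have $b>0$. Completing the square in \eqref{eq:F}, the equation $F(w,y)=d_i$ becomes
\begin{equation}\label{eq:square}
\Bigl(y-\frac zb\Bigr)^2=\frac{z^2}{b^2}-\frac{2(d_i-h.w)}{bc},
\end{equation}
and the right-hand side tends to $-\infty$. We check the hypotheses of Proposition~\ref{prop:represent} for the coset $-z/b+K$ and the set $S\cup\{p:p\mid b\}$. For $p\in S$ they follow from $(*)$, because $\partial F/\partial y$ is the product with $-bc(y-z/b)$. Let $p\notin S$ divide $b$. If $z$ were in $pK_p$, then $w$ would be a combination of $h$ and $e$ modulo $p$. Since $p\mid w.e$ and $p\nmid h.e$, it would even be a multiple of $e$, contradicting $(**)$. So $z\notin pK_p$, and $F(w,\cdot)$ is a non-constant affine linear function modulo $p$. By Hensel's lemma it maps $K_p$ onto $\ZZ_p$. Moreover, the compact set $-z/b+K_p$ does not contain $0$.

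Hence \eqref{eq:square} has a solution $y\in K$ for all large $i$. The vector $\psi_{e,y}(w)$ is then a smooth solution of \eqref{eq:system} for $(d_i,\nu)$, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
Take $L=\Pic(X)$, $h=H$, and the chamber given by the ample cone. The smooth vectors are the classes of smooth connected curves \cite{SD}, \cite[Chapters~2 and~8]{Huy}, and such a curve of genus $g$ has norm $2g-2$.

(1) The condition is clearly necessary. Conversely, let $D$ be such a class. If $d^2-H^2D^2\ge C$, we apply Theorem~\ref{thm:main}. Otherwise the projection of $D$ to $H^\perp$ is bounded, so $D/d$ tends to $H/H^2$ as $d\to\infty$. For large $d$, the class $D$ is then ample and satisfies $|D.f|>1$ for all isotropic $f\ne0$, so it is itself smooth. For bounded $d$, the Hodge index theorem leaves only finitely many values of $g$.

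(2) By Theorem~\ref{thm:main}, it suffices to show that $(d,2g-2)$ is admissible. The discriminant group of $L$ is generated by $22-\rho(X)\le8$ elements, so each $L_p$ has a unimodular summand of rank at least $6$. Hence it has a summand $U\oplus U$, where $U$ is the unimodular hyperbolic plane over $\ZZ_p$. Identify $U\oplus U$ with the $2\times2$ matrices, the quadratic form being the determinant. By the elementary divisor theorem, we may assume that $H$ is orthogonal to the first copy of $U$. Choose $v\in U^\perp$ with $H.v=d$. Since $U$ represents every element of $2\ZZ_p$ primitively, adding a vector of $U$ to $v$ gives a primitive solution of \eqref{eq:system}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The bound $6$ in Theorems~\ref{thm:main} and~\ref{thm:K3} is optimal. For $j\in\{1,2,3\}$ and $1<N\equiv1\pmod8$, consider
$$L=\langle2\rangle\oplus\langle-4\rangle\oplus\langle-4N\rangle^{\oplus j},$$
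and let $h$ and $z$ be the first two basis vectors. This is the Picard lattice of a K3 surface by \cite{Mor}. There is no root in $h^\perp$, so $h$ lies in the open cone over a chamber. The solutions of $h.v=6\cdot2^k$, $v^2=2\cdot4^k$ correspond to those of
$$x^2+N(y_1^2+\dots+y_j^2)=4^{k+1}.$$
If the left-hand side is divisible by $8$, all the variables are even. By descent to the case $k=0$, the only solutions are $v=2^k(3h\pm2z)$. The root $r=h\pm z$ satisfies $h.r>0$ and $v.r<0$. So for every $k\ge0$ these equations have integral solutions, but no smooth one.
\end{remark}

\end{document}
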